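\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb{F}}

\title[On the length of semi-regular sequences]{On the length of semi-regular sequences over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Hodges, Molina and Schlather that $m$ forms of degree $d$ in $n$ variables over $\F_2$ are rarely semi-regular when $m/n$ is small. In fact they are never semi-regular when $m$ is below an explicit multiple of $n$, up to an error $O(n^{1/3})$. For quadratic forms the multiple is $(\sqrt2-1)n$. We obtain the corresponding bound for forms of mixed degrees over every finite field, and for odd forms in the exterior algebra.
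\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $B_n=\F_q[x_1,\ldots,x_n]/(x_1^q,\ldots,x_n^q)$, and let $f_1,\ldots,f_m\in B_n$ be forms of degrees $d_1,\ldots,d_m\ge 2$, where $m\ge1$. Put $S(t)=1+t+\cdots+t^{q-1}$ and
$$T(t)=\frac{S(t)^n}{\prod_{i=1}^m S(t^{d_i})}=\sum_{k\ge0}c_kt^k .$$
The sequence $f_1,\ldots,f_m$ is \emph{semi-regular} if the Hilbert series of $B_n/(f_1,\ldots,f_m)$ is $[T(t)]$, the part of $T(t)$ that precedes its first coefficient $c_k\le 0$. This is the analogue over a finite field of the series that Fr\"oberg \cite{Fr} predicts for generic forms.

For $q=2$ the notion was introduced by Bardet, Faug\`ere and Salvy \cite{BFS}; see \cite{HMS} for the equivalence of their definition with the one above, and \cite{YC} for the series when $q>2$. The standard estimates for the cost of solving polynomial systems by Gr\"obner bases assume semi-regularity \cite{BFS,BFSY}. Still, little is known about the parameters for which semi-regular sequences exist.

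Let $q=2$. Hodges, Molina and Schlather \cite{HMS} showed that a single form of degree $d$ can be semi-regular only if $n\le 3d$. They also showed that for \emph{fixed} $m$ and fixed degrees there are no semi-regular sequences once $n$ is large. Pairs of quadratic forms were studied in detail by Hodges and Iyer \cite{HI}. Experiments indicate, on the other hand, that most sequences with $m=n$ are semi-regular, and in \cite{HMS} the transition is conjectured to occur when $m$ is proportional to $n$. We are concerned with the lower side of this transition.

\begin{conj}[Hodges, Molina and Schlather]\label{conj:hms}
Let $q=2$. For each $d\ge2$ there is a $\tau>0$ such that the proportion of semi-regular sequences among the sequences of $m$ forms of degree $d$ in $B_n$ tends to zero when $n\to\infty$ and $m<\tau n$.
\end{conj}

To our knowledge, the conjecture has been established only for bounded $m$. We prove it in a stronger form. Define
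$$\mu(t)=q-1-\frac{tS'(t)}{S(t)}\qquad\text{and}\qquad
n_0=\max_{0\le t\le1}\ \sum_{i=1}^m d_i\,\frac{\mu(t^{d_i})}{\mu(t)} .$$
The real number $n_0$ depends only on $q$ and the degrees, and it lies between $\sum d_i$ and $2\sum d_i$.

\begin{theorem}\label{thm:main}
For every prime power $q$ and every $d\ge2$ there is a constant $C$ with the following property. If $B_n$ contains a semi-regular sequence of forms of degrees $d_1,\ldots,d_m\in\{2,\ldots,d\}$, then
$$n\le n_0+Cn^{1/3}.$$
\end{theorem}

When $q=2$ we have $\mu(t)=1/(1+t)$, and the case of equal degrees reads as follows.

\begin{corollary}\label{cor:hms}
Let $q=2$, let $d\ge2$, and put
$$\tau_d=\min_{0\le t\le 1}\frac{1+t^d}{d(1+t)} .$$
If $m<\tau_d\,(n-Cn^{1/3})$, then no sequence of $m$ forms of degree $d$ in $B_n$ is semi-regular. In particular, Conjecture~\ref{conj:hms} holds with every $\tau<\tau_d$.
\end{corollary}

Here $\tau_2=\sqrt2-1$, $\tau_3=1/4$, and $\tau_d\ge 1/(2d)$ for all $d$. We do not prove that semi-regular sequences exist above the bound; that problem remains open, even for $m=n$.

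The proof compares the quotient and the series $T(t)$ near the degree
$$N=(q-1)\nu,\qquad\text{where }\ \nu=n-\sum_{i=1}^m d_i .$$
In Section~\ref{sec:top} we observe that the quotient is non-zero in every degree up to $N$. In Section~\ref{sec:series}, which is the main part of the paper, we show that $T(t)$ has a negative coefficient in one of these degrees as soon as $n>n_0+Cn^{1/3}$.

In Section~\ref{sec:quad} we show that for quadratic forms over $\F_2$ this comparison cannot give a constant better than $\sqrt2-1$. We also carry Theorem~\ref{thm:main} over to the exterior algebra.

\section{The top degree of the quotient}\label{sec:top}

Every form of positive degree in $B_n$ has vanishing $q$-th power. This prevents a short sequence from generating the whole algebra in a low degree. For one form over $\F_2$, compare the proof of the bound $n\le 3d$ in \cite{HMS}.

\begin{proposition}\label{prop:top}
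Let $I\subset B_n$ be generated by arbitrary forms $f_1,\ldots,f_m$ of degrees $d_1,\ldots,d_m$. Then $(B_n/I)_k\ne0$ for $0\le k\le N$.
\end{proposition}

\begin{proof}
Suppose that $(B_n/I)_k=0$. Since $B_n$ is generated in degree one, $I$ contains every form of degree at least $k$. By induction on the degree, $B_n$ is therefore spanned by the products
$$f_1^{e_1}\cdots f_m^{e_m}u,$$
where $u$ is a monomial of degree less than $k$. As $f_i^q=0$, such a product is zero unless all $e_i\le q-1$. But $B_n$ is non-zero in degree $(q-1)n$, so
$$(q-1)n<k+(q-1)\sum d_i .$$
This says that $k>N$.
\end{proof}

\begin{remark}
For three quadratic forms in twelve variables over $\F_2$ we have $N=6$ and
$$T(t)=1+12t+63t^2+184t^3+303t^4+204t^5-175t^6+\cdots .$$
Hence no such triple is semi-regular.
\end{remark}

\begin{remark}
The degree $N$ cannot be increased in general. Let $q=2$ and $n\ge 4m$, and take $f_i=x_{4i-3}x_{4i-2}+x_{4i-1}x_{4i}$. The quotient has Hilbert series $(1+4t+5t^2)^m(1+t)^{n-4m}$, which is of degree $n-2m=N$.
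\end{remark}

\section{The first negative coefficient of the expected series}\label{sec:series}

The goal of this section is a statement about the series $T(t)$ alone.

\begin{theorem}\label{thm:negative}
For all $q,d\ge2$ there is a constant $C$ such that, if $d_1,\ldots,d_m\in\{2,\ldots,d\}$ and $n>n_0+Cn^{1/3}$, then $c_k<0$ for some $k$ with $0\le k\le N$.
\end{theorem}

The series satisfies a first order differential equation, which yields linear relations among $c_0,\ldots,c_N$. We construct a relation in which the $c_k$ with $k$ close to $N$ have positive weights, while the remaining weights are very small. If $c_0,\ldots,c_N$ were non-negative, they would then have to decrease very fast as $k$ approaches $N$. We exclude this by integrating the differential equation up to a pole of $T(t)$.

\subsection{A differential equation}

We may assume that $d=\max d_i$ and that $n\ge n_0$. Throughout the section, $C_1,C_2,\ldots$ denote positive constants that depend only on $q$ and $d$. We write $\|F\|$ for the sum of the absolute values of the coefficients of a polynomial $F$, and $[t^j]F$ for the coefficient of $t^j$ in a power series $F$.

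The function $tS'(t)/S(t)$ is the mean of $j\in\{0,\ldots,q-1\}$ with respect to the weights $t^j$. Its derivative with respect to $\log t$ is the variance. Hence
$$\mu(t)=\frac{(q-1)+(q-2)t+\cdots+t^{q-2}}{S(t)}$$
is positive and strictly decreasing on $[0,\infty)$, with $\mu(0)=q-1$ and $\mu(1)=(q-1)/2$. This gives the bounds $\sum d_i\le n_0\le2\sum d_i$ from the introduction. It also gives $\mu(t^{d_i})\le\mu(t)$ for $t\ge1$, so that
\begin{equation}\label{eq:n0}
n_0\,\mu(t)\ge\sum_{i}d_i\,\mu(t^{d_i})\qquad\text{for all }t\ge0 .
\end{equation}
Put $\varepsilon=1-\mu(1/2)/\mu(1/4)>0$. Taking $t=1/2$ in \eqref{eq:n0} and using $d_i\ge2$, we get
\begin{equation}\label{eq:eps}
\sum_i d_i\le(1-\varepsilon)n_0,\qquad\text{and therefore}\qquad \nu\ge\varepsilon n .
\end{equation}

Let $W(t)=\prod_{e=1}^{d}S(t^e)$ and $s=\deg W$. For $1\le e\le d$, the product $W(t)\mu(t^e)$ is a monic polynomial of degree $s-e$, with non-negative coefficients and constant term $q-1$. Consider
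$$g(t)=W(t)\left(N-\frac{tT'(t)}{T(t)}\right)=W(t)\Big(n\,\mu(t)-\sum_i d_i\,\mu(t^{d_i})\Big).$$
This is a polynomial of degree $s-1$ with $\|g\|\le C_1n$, and by \eqref{eq:n0} it is non-negative on $[0,\infty)$. By construction,
\begin{equation}\label{eq:ode}
gT=W\cdot(NT-tT').
\end{equation}

It is convenient to number the coefficients downwards from $N$. We put $a_j=c_{N-j}$ for $0\le j\le N$, and $a_j=0$ for $j>N$.

\begin{lemma}\label{lem:relation}
Let $\sigma$ be a formal power series, and write $g\sigma-t(W\sigma)'=\sum_j\psi_jt^j$. Then
$$\sum_{j=0}^N\psi_ja_j=0 .$$
\end{lemma}

\begin{proof}
Let $F=W\sigma T$. By \eqref{eq:ode} we have $NF-tF'=\big(g\sigma-t(W\sigma)'\big)T$. The coefficient of $t^N$ on the left hand side is zero.
\end{proof}

\subsection{A bound on the coefficients}

Fix a number $R\ge1$, depending only on $q$, such that $S(1/R)\le2^{\varepsilon/2}$. Let
$$M=a_0+a_1+\cdots+a_{s-1}.$$

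\begin{lemma}\label{lem:growth}
If $a_j\ge0$ for all $j$, then
$$\sum_{j=0}^N a_jR^{-j}\le C_2\,nM .$$
In particular, $M>0$.
\end{lemma}

\begin{proof}
Let $P=\sum_{k=0}^Nc_kt^k$, and define the operator
$$\mathcal DF=gF-W\cdot(NF-tF')=tWT\cdot(F/T)' .$$
Then $\mathcal DT=0$ and $\mathcal D(t^k)=t^k\big(g-(N-k)W\big)$. Thus $\mathcal DP=-\mathcal D(T-P)$ is a polynomial of degree less than $N+s$ that is divisible by $t^{N+1}$. Write $\mathcal DP=t^{N+1}b$. Only the terms of $P$ with $k>N-s$ contribute to $b$, so
\begin{equation}\label{eq:bupper}
\deg b<s\qquad\text{and}\qquad\|b\|\le\big(\|g\|+s\|W\|\big)M\le C_3\,nM .
\end{equation}
With $\Phi(t)=t^N/T(t)$, we have the identity of rational functions
\begin{equation}\label{eq:derivative}
\left(\frac PT\right)'=\frac{b\,\Phi}{W}.
\end{equation}
We integrate it along two paths.

The first path, $\Gamma$, goes from $0$ to $1$ along the real axis, and then counterclockwise along the unit circle to $\zeta=\exp(2\pi \mathrm{i}/(qd))$. We claim that for $t\in\Gamma$ and $1\le e\le d$,
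\begin{equation}\label{eq:path}
|S(t^e)|\le|S(t)|,\qquad |S(t)|\ge1,\qquad |t|^{q-1}\le|S(t)|/\sqrt2 .
\end{equation}
On $[0,1]$ this is clear. For $0\le\theta\le2\pi/q$ we have
$$|S(\exp(\mathrm{i}\theta))|=\sum_{j=0}^{q-1}\cos\Big(\big(j-\tfrac{q-1}2\big)\theta\Big).$$
This is a decreasing function of $\theta$, and it vanishes only at $\theta=2\pi/q$. Its value at $\theta=\pi/q$ is $1/\sin(\pi/(2q))\ge\sqrt2$. Since $d\ge2$, the inequalities \eqref{eq:path} follow on the arc. We also see that $W(t)/S(t^d)$ has no zero on $\Gamma$.

One of the $d_i$ equals $d$, and $n-m+1\ge\nu$. Hence \eqref{eq:path} gives
$$\left|\frac{\Phi(t)}{S(t^d)}\right|\le|t|^N|S(t)|^{m-1-n}\le\left(\frac{|t|^{q-1}}{|S(t)|}\right)^{\nu}\le2^{-\nu/2}\qquad\text{on }\Gamma .$$
The function $P/T$ has no pole on $\Gamma$. It equals $1$ at the origin, and it vanishes at $\zeta$ because $S(\zeta^d)=0$. Integrating \eqref{eq:derivative} along $\Gamma$, we obtain
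\begin{equation}\label{eq:blower}
2^{\nu/2}\le C_4\|b\| .
\end{equation}

The second path is the interval $[0,R]$. There $W\ge1$, and $\Phi$ is non-negative and increasing, since $t\Phi'/\Phi=g/W\ge0$. So \eqref{eq:derivative} yields
$$\frac{P(R)}{T(R)}\le1+C_5\|b\|\,\Phi(R).$$
After division by $\Phi(R)$ this becomes
$$\sum_{j=0}^Na_jR^{-j}=\frac{P(R)}{R^N}\le\frac1{\Phi(R)}+C_5\|b\| .$$
Finally, $T(t)=t^NT(1/t)$. By the choice of $R$, together with \eqref{eq:eps} and \eqref{eq:blower},
$$\frac1{\Phi(R)}=T(1/R)\le S(1/R)^n\le2^{\varepsilon n/2}\le2^{\nu/2}\le C_4\|b\| .$$
The asserted inequality now follows from \eqref{eq:bupper}. Its left hand side is positive, as $a_N=1$, so $M>0$.
\end{proof}

\subsection{Multiples with non-negative coefficients}

A polynomial that is positive on $[0,\infty)$ has a non-zero multiple with non-negative coefficients. This goes back to Poincar\'e \cite{Po}, and the multiplier used below for a quadratic factor is classical; see \cite{Cu}. We need an approximate version, which allows zeros on the positive axis.

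\begin{lemma}\label{lem:multiplier}
Let $u$ be a monic real polynomial of degree less than $s$ that is non-negative on $[0,\infty)$. Suppose that all its roots $z$ satisfy $1/A\le|z|\le A$, where $A\ge1$. Then for every integer $L\ge2$ there are real polynomials $v$ and $h$ such that
\begin{enumerate}
\item $\deg v<s$ and $\|u-v\|\le A'/L^2$, where $A'$ depends only on $A$ and $s$;
\item $h$ and $hv$ have non-negative coefficients;
\item $h(0)=1$, and $h(x)\le(2Ax)^{sL}$ for all $x\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The positive roots of $u$ have even multiplicity. So $u$ is a product of factors $t+\rho$ and $t^2-2\rho t\cos\theta+\rho^2$, where $1/A\le\rho\le A$ and $0\le\theta<\pi$. Let $v$ be obtained by replacing each $\theta$ with $\max(\theta,\pi/L)$. This changes each factor by a polynomial of norm at most $A\pi^2/L^2$, and all factors have norm at most $(1+A)^2$. This proves (1).

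Consider a quadratic factor of $v$, with parameters $\rho$ and $\theta$, and put $z=t/\rho$. Let $k$ be the integer with $k\theta<\pi\le(k+1)\theta$. Then $1\le k<L$, and
$$(1-2z\cos\theta+z^2)\sum_{j=0}^{k-1}\frac{\sin((j+1)\theta)}{\sin\theta}\,z^j
=1-\frac{\sin((k+1)\theta)}{\sin\theta}\,z^k+\frac{\sin (k\theta)}{\sin\theta}\,z^{k+1}.$$
The sum on the left has non-negative coefficients and constant term $1$. The right hand side has non-negative coefficients as well, since $\pi\le(k+1)\theta<2\pi$.

Let $h$ be the product of these sums over all quadratic factors of $v$. Then (2) holds and $h(0)=1$. As $\sin((j+1)\theta)/\sin\theta\le j+1\le2^j$, the value of each sum at $t=x\ge1$ is at most $\sum_{j<L}(2Ax)^j\le(2Ax)^L$. This proves (3).
\end{proof}

\subsection{Proofs of Theorems \ref{thm:negative} and \ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Assume that $a_j\ge0$ for all $j$. Put $\Delta=n-n_0\ge0$ and $L=\lceil n^{1/3}\rceil$, and note that $L\ge2$. We have to show that $\Delta/L$ is bounded in terms of $q$ and $d$.

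Write
$$g=n_0u+\Delta\,W\mu,\qquad\text{where}\quad
u=W(t)\Big(\mu(t)-\frac1{n_0}\sum_id_i\,\mu(t^{d_i})\Big).$$
The polynomial $u$ is monic of degree $s-1$, and it is non-negative on $[0,\infty)$ by \eqref{eq:n0}. By \eqref{eq:eps}, its coefficients are bounded in terms of $q$ and $d$, and $u(0)\ge\varepsilon$. Hence its roots lie in an annulus $1/A\le|z|\le A$, with $A$ depending only on $q$ and $d$.

Take $v$ and $h$ from Lemma~\ref{lem:multiplier}, and define
$$\sigma=\sum_{j\ge0}\sigma_jt^j=\frac{h(t)}{1-t/(2R)} .$$
The series $v\sigma$ has non-negative coefficients. The numbers $(2R)^j\sigma_j$ are the partial sums of $h(2R)$, so they increase from $1$ to at most $C_6^L$. That is,
\begin{equation}\label{eq:sigma}
(2R)^{-j}\le\sigma_j\le C_6^L\,(2R)^{-j}\qquad\text{and}\qquad\sigma_{j}\le2R\,\sigma_{j+1} .
\end{equation}
By the last inequality, every polynomial $F$ of degree at most $s$ satisfies
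\begin{equation}\label{eq:shift}
\big|[t^j](F\sigma)\big|\le(2R)^s\,\|F\|\,\sigma_j .
\end{equation}

We estimate the weights $\psi_j$ of Lemma~\ref{lem:relation} by means of the decomposition
$$g\sigma-t(W\sigma)'=n_0v\sigma+\Delta\,W\mu\,\sigma+n_0(u-v)\sigma-t(W\sigma)' .$$
The coefficient of $t^j$ is non-negative in the first term, and it is at least $\Delta\sigma_j$ in the second. To the last two terms we apply \eqref{eq:shift}, using $n_0\|u-v\|\le A'n/L^2\le A'L$. The result is
$$\psi_j\ge\big(\Delta-C_7(L+j)\big)\,\sigma_j\qquad\text{for all }j\ge0 .$$

Let $K\ge s$ be an integer, to be chosen in a moment, and suppose that
\begin{equation}\label{eq:delta}
\Delta\ge C_7(K+1)L+1 .
\end{equation}
Then $\psi_j\ge\sigma_j$ for $j\le KL$, while $\psi_j\ge-C_7N\sigma_j$ for $KL<j\le N$. From Lemma~\ref{lem:relation}, the bounds \eqref{eq:sigma} and Lemma~\ref{lem:growth} we get
\begin{align*}
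0=\sum_{j=0}^N\psi_ja_j
&\ge(2R)^{-s}M-C_7N\,C_6^L\,2^{-KL}\sum_{j>KL}a_jR^{-j}\\
&\ge M\Big((2R)^{-s}-C_8\,n^2\,C_6^L\,2^{-KL}\Big).
\end{align*}
Since $n^2\le L^6\le64^L$, we can choose $K$, depending only on $q$ and $d$, so that the last factor is positive whatever the value of $n$. As $M>0$, this is a contradiction. Hence \eqref{eq:delta} fails for this $K$, and $\Delta\le Cn^{1/3}$ for a constant $C$ that depends only on $q$ and $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_1,\ldots,f_m$ be semi-regular. By Proposition~\ref{prop:top}, the polynomial $[T(t)]$ has degree at least $N$. So $c_k>0$ for $0\le k\le N$, and Theorem~\ref{thm:negative} gives $n\le n_0+Cn^{1/3}$.
\end{proof}

\begin{remark}
The proof does not use that the coefficients of the $f_i$ lie in $\F_q$. Theorem~\ref{thm:main} holds in $B_n\otimes_{\F_q}\Bbbk$ for every extension field $\Bbbk$, and in particular for forms with generic coefficients.
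\end{remark}

\section{Quadratic forms over $\F_2$ and odd forms in the exterior algebra}\label{sec:quad}

\subsection{Quadratic forms}

Let $q=2$ and $d_1=\cdots=d_m=2$, so that $N=n-2m$. The maximum of $2(1+t)/(1+t^2)$ is attained at $t=\sqrt2-1$, which gives $n_0=(1+\sqrt2)m$. In this case Theorem~\ref{thm:negative} is sharp up to its error term.

\begin{proposition}\label{prop:sharp}
If $n\le(1+\sqrt2)m$, then the coefficient of $t^j$ in $(1+t)^n/(1+t^2)^m$ is positive for $0\le j\le n-2m$.
\end{proposition}

\begin{proof}
Let $G(z)=(1-2z+2z^2)^{-m}=\sum_k\gamma_kz^k$. Then
$$T(t)=(1+t)^N\,G\Big(\frac t{1+t}\Big)=\sum_{k\ge0}\gamma_k\,t^k(1+t)^{N-k},$$
so it suffices to show that $\gamma_k>0$ for $k\le N$. Differentiation of $G$ gives the recurrence
$$k\gamma_k=2(k+m-1)\gamma_{k-1}-2(k+2m-2)\gamma_{k-2},\qquad\gamma_0=1,\quad\gamma_{-1}=0 .$$
Suppose that $\gamma_{k-1}>0$ and $\gamma_{k-1}\ge(2+\sqrt2)\gamma_{k-2}$. Then
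$$k\gamma_k\ge\big(\sqrt2\,k+2(\sqrt2-1)(m-1)\big)\gamma_{k-1}>0 .$$
If moreover $k\le(\sqrt2-1)(m-1)$, it follows that $\gamma_k\ge(2+\sqrt2)\gamma_{k-1}$. By induction, $\gamma_k>0$ for all $k\le(\sqrt2-1)(m-1)+1$. This range includes every $k\le N$, because $N\le(\sqrt2-1)m$.
\end{proof}

\subsection{Odd forms}

Let $E_n$ be the exterior algebra of an $n$-dimensional vector space over an arbitrary field. A form of odd degree has square zero, so the series that accounts for the trivial relations among odd forms is again $T(t)$ with $q=2$. For a single generic odd form, the Hilbert series of the quotient is studied in \cite{MS} and \cite{LN}. For any number of forms we have the following.

\begin{theorem}\label{thm:exterior}
Let $f_1,\ldots,f_m\in E_n$ be forms of odd degrees $d_i$ with $3\le d_i\le d$, and let $n_0$ and $C$ be as in Theorem~\ref{thm:negative} for $q=2$. If $n>n_0+Cn^{1/3}$, then the Hilbert series of $E_n/(f_1,\ldots,f_m)$ has larger degree than
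$$\left[\frac{(1+t)^n}{\prod_i(1+t^{d_i})}\right].$$
For cubic forms, this is the case when $n>4m+Cn^{1/3}$.
\end{theorem}

\begin{proof}
The $f_i$ anticommute and have square zero. The proof of Proposition~\ref{prop:top} therefore applies with $q=2$, and the quotient is non-zero in degree $N=n-\sum d_i$. By Theorem~\ref{thm:negative}, the truncated series has degree less than $N$. For cubic forms, $n_0$ is the maximum of $3m/(1-t+t^2)$, which is $4m$.
\end{proof}

Proposition~\ref{prop:sharp} shows that for quadratic forms over $\F_2$ our obstruction disappears at the ratio $m/n=\sqrt2-1$. We do not know whether another one takes its place.

\begin{question}
Let $\alpha>\sqrt2-1$. Is there, for every sufficiently large $n$, a semi-regular sequence of $\lceil\alpha n\rceil$ quadratic forms in $\F_2[x_1,\ldots,x_n]/(x_1^2,\ldots,x_n^2)$?
\end{question}

\end{document}
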